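\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{center}{\LARGE A short proof of the classification\\[4pt] of commutators on $\ell_1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of Dosev's theorem: an operator $T$ on $\ell_1$ is a commutator exactly when $T-\lambda I$ is non-compact for every $\lambda\neq 0$. From vectors with at most four non-zero coordinates we build a projection $Q$ for which $QTQ$ is small, and one explicit formula then writes $T$ as a commutator with a shift. The argument treats compact and non-compact operators together, works for real and complex scalars, and uses neither spectral theory nor the structure theory of subspaces of $\ell_1$.
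\end{abstract}

\section{Introduction}

An element of a Banach algebra is called a commutator if it can be written as
$$
[A,B]=AB-BA
$$
with $A$ and $B$ in the algebra. By a theorem of Wintner \cite{Wintner} and Wielandt \cite{Wielandt}, the unit never has this form. Applied modulo the compact operators, this shows that $\lambda I+K$, with $\lambda\neq0$ and $K$ compact, is not a commutator on any infinite-dimensional Banach space. Brown and Pearcy \cite{BP} proved that there is no other obstruction on $\ell_2$, and Apostol did the same for $\ell_p$, $1<p<\infty$, \cite{Ap1} and for $c_0$ \cite{Ap2}. The case of $\ell_1$ was settled by Dosev \cite[Theorem 4.6]{Dosev}. Our purpose is to give a simpler proof of his theorem.

The proof in \cite{Dosev} has two separate parts. Compact operators are handled by a decomposition of the space in which both their rows and their columns are small. For an operator that is not a scalar plus a compact, one uses the left essential spectrum, the compactness of strictly singular operators on $\ell_1$, and Pe\l czy\'nski's theorems on complemented subspaces. Several similarities then lead to a $2\times2$ operator matrix with a shift in one corner, and an operator equation is solved to show that this matrix is a commutator. Dosev and Johnson \cite[Theorems 3.2, 3.3 and Lemma 4.2]{DJ} reworked this scheme in greater generality, and later classifications rely on it \cite{DJS,HSY}. For $C^*$-algebras, Cui and Ma \cite{CM} have a shorter matrix argument, based on similarities, sums of two commutators and Rosenblum's theorem.

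None of these steps is needed for $\ell_1$. Our main observation is that in an $\ell_1$-sum, an arbitrary first row and an arbitrary first column of an operator matrix can be absorbed \emph{together} into one commutator with the left shift. So only a compression $QTQ$ has to be made small. This is much less than is required in \cite[Theorem 2.7]{Dosev}, and it can be arranged directly for every operator in question.

Several ingredients come from earlier work. The series $\sum R^kWL^k$ is the device of Apostol \cite{Ap1} and Dosev \cite[Lemma 2.2]{Dosev}, with roots in \cite{BHP,BP}. The term that absorbs the first row appears in \cite[Corollary 2.6]{Dosev}. Differences of basis vectors are used in \cite[Lemma 3.1]{Dosev}, and our vectors $u_n\pm v_n$ play the role of the similarity in \cite[Lemma 4.1]{Ap1} and \cite[Lemma 4.2]{Dosev}. On Hilbert space, the idea of approaching commutators through compressions is that of Anderson and Stampfli \cite{AS}.

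Section 2 contains the commutator formula and Section 3 the construction of $Q$. They are combined in Section 4 to prove the classification, Theorem \ref{main}. Section 5 records a consequence of the formula for other spaces.

\section{Notation and basic results}

Scalars are real or complex, and $\op(Y)$ is the algebra of bounded operators on a Banach space $Y$. The unit vector basis of $\ell_1$ is $(e_i)_{i\geq1}$, with coordinate functionals $(e_i^*)$.

Let $P$ be a bounded projection of a Banach space $Y$ onto a subspace $Z$. Consider
$$
\X=(Z\oplus Y\oplus Y\oplus\cdots)_1,
$$
the space of sequences $z=(z_0,z_1,\ldots)$ in $Y$ with $z_0\in Z$ and $\|z\|=\sum_n\|z_n\|<\infty$. Let $P_n$, $n\geq0$, be the projection of $\X$ onto its $n$-th summand. Define right and left shifts on $\X$ by
$$
Rz=(0,z_0,z_1,\ldots),\qquad Lz=(Pz_1,z_2,z_3,\ldots).
$$
Then $R$ is an isometry, $L^kz=(Pz_k,z_{k+1},\ldots)$ for $k\geq 0$, and
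\begin{equation}\label{shifts}
LR=I,\qquad LP_0=0,\qquad RLP_n=P_n\quad(n\geq2).
\end{equation}

\begin{lem}\label{formula}
If $T\in\op(\X)$ and $\sum_{n\geq1}\|(I-P_0)TP_n\|<\infty$, then $T=[L,S]$ for some $S\in\op(\X)$.
\end{lem}

\begin{proof}
Put $W=T-P_0TRL$. By \eqref{shifts}, $WP_n=(I-P_0)TP_n$ for $n\geq2$, so $w=\sum_{n\geq0}\|WP_n\|$ is finite. With $C=\max(1,\|P\|)$ we have, for $z\in\X$,
$$
\sum_{k\geq0}\|WL^kz\|\leq\sum_{n,k\geq0}\|WP_n\|\,\|P_nL^kz\|
\leq C\sum_{n\geq0}\|WP_n\|\sum_{k\geq0}\|z_{n+k}\|\leq Cw\|z\|.
$$
Since $R$ is an isometry, the series in
$$
S=\sum_{k\geq0}R^{k+1}WL^k-P_0TR
$$
converges strongly and $S$ is bounded. As $LR=I$ and $LP_0=0$,
\[
LS-SL=\sum_{k\geq0}R^kWL^k-\sum_{k\geq1}R^kWL^k+P_0TRL=W+P_0TRL=T.\qedhere
\]
\end{proof}

\section{Compactness and compressions on $\ell_1$}

Throughout this section, $T\in\op(\ell_1)$ is a fixed operator such that $T-\lambda I$ is non-compact for every $\lambda\neq0$. The operator $T$ itself may be compact.

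\begin{defn}
A bounded sequence $(x_n)$ of finitely supported vectors in $\ell_1$ is \emph{escaping} if, for every $i$, we have $e_i^*(x_n)=0$ for all large $n$ and $e_i^*(Tx_n)\to0$ as $n\to\infty$.
\end{defn}

A subsequence of an escaping sequence is escaping. If $(u_n)$ and $(v_n)$ are escaping, so is $(a_nu_n+b_nv_n)$ for any bounded scalar sequences $(a_n)$ and $(b_n)$.

\begin{lem}\label{differences}
If $A\in\op(\ell_1)$ is not compact, then there is an escaping sequence of the form $v_n=e_{i_n}-e_{j_n}$ with $\inf_n\|Av_n\|>0$.
\end{lem}

\begin{proof}
The unit ball of $\ell_1$ is the closed absolutely convex hull of the $e_i$, and such a hull of a totally bounded set is totally bounded. Hence $\{Ae_i:i\geq1\}$ is not totally bounded. Choose $\delta>0$ and distinct indices $k_1,k_2,\ldots$ with $\|Ae_{k_m}-Ae_{k_n}\|\geq\delta$ for $m\neq n$. After passing to a diagonal subsequence, the bounded sequence $(Te_{k_n})$ converges in each coordinate. Take $v_n=e_{k_n}-e_{k_{n+1}}$.
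\end{proof}

The hypothesis on $T$ enters only through the next lemma.

\begin{lem}\label{pairs}
There are an escaping sequence $(x_n)$ and a bounded sequence $(f_n)$ in $\ell_1^*$ such that $f_n(x_n)=1$ and $f_n(Tx_n)\to0$.
\end{lem}

\begin{proof}
Lemma \ref{differences}, applied to the identity, gives an escaping sequence $u_n=e_{i_n}-e_{j_n}\neq0$. Let $g_n=e_{i_n}^*$, so that $g_n(u_n)=1$. Passing to a subsequence, we may assume that $g_n(Tu_n)$ converges to a scalar $\lambda$. If $\lambda=0$, take $x_n=u_n$ and $f_n=g_n$.

If $\lambda\neq0$, then $A=T-\lambda I$ is not compact, and $g_n(Au_n)\to0$. Lemma \ref{differences} gives an escaping sequence $(v_n)$ with $\|Av_n\|\geq\delta>0$. Each $g_n$ is a coordinate functional, so after replacing $(v_n)$ by a subsequence we have $g_n(v_n)=0$ and $|g_n(Av_n)|<1/n$. Since $2\|Av_n\|\leq\|A(u_n+v_n)\|+\|A(u_n-v_n)\|$, we can choose signs so that the escaping sequence $x_n=u_n\pm v_n$ satisfies
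$$
g_n(x_n)=1,\qquad g_n(Ax_n)\to0,\qquad \|Ax_n\|\geq\delta .
$$
Pick $h_n\in\ell_1^*$ with $\|h_n\|\leq1/\delta$ and $h_n(Ax_n)=1$, and set
$$
f_n=c_ng_n-\lambda h_n,\qquad\text{where}\quad c_n=1+\lambda h_n(x_n).
$$
The sequences $(c_n)$ and $(f_n)$ are bounded, $f_n(x_n)=1$, and
\[
f_n(Tx_n)=\lambda+f_n(Ax_n)=c_ng_n(Ax_n)\to0.\qedhere
\]
\end{proof}

A standard gliding hump turns these pairs into a projection.

\begin{prop}\label{compression}
There are disjointly supported unit vectors $x_1,x_2,\ldots$ in $\ell_1$ and a bounded projection $Q$ onto their closed linear span such that $\sum_n\|QTx_n\|<\infty$.
\end{prop}

\begin{proof}
Take $(x_n)$ and $(f_n)$ from Lemma \ref{pairs}. The norms $\|x_n\|\geq1/\|f_n\|$ are bounded above and away from zero. Replacing $x_n$ by $x_n/\|x_n\|$ and $f_n$ by $\|x_n\|f_n$, we may assume that $\|x_n\|=1$ and $\|f_n\|\leq M$ for some $M$.

We pass to a subsequence of the pairs $(x_n,f_n)$ and choose integers $0=m_0<m_1<\cdots$ such that
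$$
E_nx_n=x_n,\qquad \|(I-E_n)Tx_n\|\leq2^{-n},\qquad |f_n(Tx_n)|\leq2^{-n},
$$
where $E_n$ is the projection onto the coordinates in $(m_{n-1},m_n]$. To do this, given $m_{n-1}$, take the next pair so far out that $x_n$ is supported beyond $m_{n-1}$, the part of $Tx_n$ up to $m_{n-1}$ has norm at most $2^{-n-1}$, and $|f_n(Tx_n)|\leq2^{-n}$. Then take $m_n$ beyond the support of $x_n$ and so large that the part of $Tx_n$ beyond $m_n$ has norm at most $2^{-n-1}$.

Define
$$
Qx=\sum_{n\geq1}f_n(E_nx)\,x_n .
$$
Then $\|Qx\|\leq M\sum_n\|E_nx\|\leq M\|x\|$ and $Qx_n=x_n$, so $Q$ is a projection onto the closed span of the $x_n$. Writing $r_n=(I-E_n)Tx_n$, we get
$$
QTx_n=QE_nTx_n+Qr_n=\big(f_n(Tx_n)-f_n(r_n)\big)x_n+Qr_n .
$$
Hence $\|QTx_n\|\leq(1+2M)2^{-n}$.
\end{proof}

\section{Commutators on $\ell_1$}

\begin{thm}[Dosev]\label{main}
For $T\in\op(\ell_1)$ the following are equivalent:
\begin{itemize}
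\item[(a)] $T$ is a commutator in $\op(\ell_1)$;
\item[(b)] $T-\lambda I$ is non-compact for every $\lambda\neq0$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). We recall Wielandt's argument \cite{Wielandt}. If (a) holds and (b) fails, then the quotient of $\op(\ell_1)$ by the compact operators contains elements $a,b$ with $ab-ba=1\neq0$. By induction, $a^nb-ba^n=na^{n-1}$ for $n\geq1$, so no power of $a$ is zero. Taking norms gives $n\leq2\|a\|\|b\|$ for all $n$, which is impossible.

(b)$\Rightarrow$(a). Take $(x_n)$ and $Q$ from Proposition \ref{compression}. Partition the positive integers into infinite sets $N_1,N_2,\ldots$, and let $U_k:\ell_1\to\ell_1$ be the isometry that sends the unit vector basis to $(x_n)_{n\in N_k}$. Form the space $\X$ of Section 2 with $Y=\ell_1$, $P=I-Q$ and $Z=\ker Q$, and define
$$
J:\X\to\ell_1,\qquad Jz=z_0+\sum_{k\geq1}U_kz_k .
$$
Since the $x_n$ are disjointly supported unit vectors, $J$ maps $(I-P_0)\X$ isometrically onto $Q\ell_1$. It also maps $P_0\X$ isometrically onto $\ker Q$. Thus $J$ is an onto isomorphism and $J(I-P_0)=QJ$. For $T'=J^{-1}TJ$ it follows that
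$$
\sum_{k\geq1}\|(I-P_0)T'P_k\|=\sum_{k\geq1}\|QTU_k\|
=\sum_{k\geq1}\sup_{n\in N_k}\|QTx_n\|\leq\sum_{n\geq1}\|QTx_n\|<\infty .
$$
Lemma \ref{formula} gives $T'=[L,S]$, and so $T=[JLJ^{-1},JSJ^{-1}]$.
\end{proof}

\begin{rem}
Up to similarity, one factor can be chosen independently of $T$. Keeping only the odd-numbered terms in the definition of $Q$, we may assume that $\ker Q$ is infinite-dimensional. By Pe\l czy\'nski's theorem \cite{Pel}, every infinite-dimensional complemented subspace of $\ell_1$ is isomorphic to $\ell_1$. We can therefore run the proof with $Z=Y=\ell_1$ and $P=I$, letting $J$ act on $z_0$ by an isomorphism onto $\ker Q$. So every commutator on $\ell_1$ equals $[A,B]$ with $A$ similar to the ordinary left shift on $(\ell_1\oplus\ell_1\oplus\cdots)_1$.
\end{rem}

\section{Commutators on other $\ell_1$-sums}

The estimate in Lemma \ref{formula} depends on the sum being an $\ell_1$-sum, but it places no restriction on $Y$.

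\begin{cor}
Let $Y$ be a Banach space isomorphic to $(Y\oplus Y\oplus\cdots)_1$, and let $T\in\op(Y)$. If $QTQ=0$ for some bounded projection $Q$ whose range is isomorphic to $Y$, then $T$ is a commutator.
\end{cor}

\begin{proof}
Let $P=I-Q$ and $Z=\ker Q$. Since $QY\simeq(Y\oplus Y\oplus\cdots)_1$, the space $Y=Z\oplus QY$ is isomorphic to the space $\X$ of Section 2, with $Q$ corresponding to $I-P_0$. Under this identification $(I-P_0)TP_n=0$ for all $n\geq1$, and Lemma \ref{formula} applies.
\end{proof}

The hypothesis holds, for example, when $Y$ has a subspace $X\simeq Y$ such that $T$ is an isomorphism on $X$ and the sum $X+TX$ is direct and complemented: take a projection onto $X$ that vanishes on $TX$. This recovers the case $p=1$ of the commutator criterion obtained by combining \cite[Theorems 3.2 and 3.3]{DJ}.

\end{document}
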